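# Thermalization time and ballistic heat transport in spin chains from quantized nonequilibrium thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the XXZ chain under the nonlinear quantum GENERIC master equation, for arbitrary length, anisotropy and positive temperatures. With a bath coupled to every $\sigma^z_j$, we prove that every initial state thermalizes, in all magnetization sectors, within a time polynomial in the length $N$. At fixed magnon number the asymptotic rate is of order exactly $N^{-2}$. With baths at different temperatures at the two ends, we prove that the stationary heat current is bounded below independently of $N$. This holds for every anisotropy, at zero field and at all fields outside a discrete set. The Fourier scaling inferred earlier from short chains therefore does not persist.

## I. Introduction

A model of many-body dissipation should explain how a system reaches equilibrium and how it conducts heat. Lindblad equations with local jump operators generally miss the interacting Gibbs state. The thermodynamic master equation of Grabert and Öttinger [1,2], a quantum version of GENERIC, has the correct equilibrium state with strictly local couplings. The price is a nonlinear dependence on the density matrix.

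Borrelli and Öttinger [3] applied this equation to the XXZ chain. They found the stationary state for two spins and observed thermalization numerically in the one-magnon sector for $N\le40$. From boundary-driven chains with $N=3,4,5$ they inferred a transition from ballistic energy transport to Fourier's law at strong anisotropy. The general theory [4] treats full-rank states under an ergodicity assumption and gives no dependence on system size.

More is known for linear dynamics. Specially constructed Gibbs samplers for spin chains have a size-independent gap at every temperature [5], and were recently shown to mix rapidly [6]. They are designed to have a unique fixed point. Those results do not cover a nonlinear equation, a conserved magnetization, or a dissipator that needs the Hamiltonian to move that magnetization. The last feature has been studied for Lindblad equations under the name of hypocoercivity [7].

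Ballistic energy transport in the XXZ chain is expected, because the total energy current is conserved. It is established in the sense of the equilibrium Drude weight [8], and has been seen numerically under Lindblad driving [9]. Prosen's exact results for the driven chain concern spin transport [10]. Closest to our argument is Doyon's lower bound on the current between two joined halves of a system in terms of their pressure difference [11], which assumes conditions on the pressure profile. We know of no unconditional length-independent bound for the interacting chain between thermal baths.

Here we treat both problems for the full nonlinear equation. We show that small entropy production forces approximate detailed balance, with constants independent of $N$. An implication of this type was proved for a linear Gibbs sampler by Bergamaschi, Chen and Vazirani [12]. Our equation requires a different proof. We then combine it with a Poincaré inequality at fixed magnetization, and with a sum rule for the pressure.

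Section II defines the model and Section III derives approximate detailed balance. Section IV treats thermalization, Section V treats heat transport, and Section VI lists open questions.

## II. The open XXZ chain and its entropy balance

The Hamiltonian is
$$
H=\sum_{j=1}^{N-1}h_j+\frac\Omega2\sum_{j=1}^N\sigma_j^z,\qquad h_j=\tau(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+)+\Delta\sigma_j^z\sigma_{j+1}^z ,
$$
with $\tau\ne0$ and $N\ge2$. We write the general equation of Ref. [3] as a sum over $M$ channels, absorbing the temperatures into the rates:
$$
\dot\rho=-i[H,\rho]+\sum_{a=1}^M[V_a^\dagger,F_a],\qquad F_a=\int_0^1 f_a(u)\,\rho^{1-u}[\log\rho+\beta_aH,V_a]\,\rho^u\,du. \tag{1}
$$
The rates are $C^1$ and satisfy $0<f_-\le f_a\le f_+$. The list of channels is invariant under $(V,f(u),\beta)\mapsto(V^\dagger,f(1-u),\beta)$. We consider two settings.

* **Bulk bath:** $V_j=\sigma_j^z$ on every site, all at one inverse temperature $\beta\in(0,\infty)$.
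* **Boundary baths:** $V=\sigma_1^\pm$ at $\beta_L$ and $V=\sigma_N^\pm$ at $\beta_R$, with $0<\beta_L<\beta_R<\infty$ and rates independent of $N$.

These include the constant and exponential rates of Ref. [3]. Constants $c,C>0$ may depend on the couplings, temperatures and rate bounds, but never on $N$ or the state. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert–Schmidt norms, and $\alpha_z(A)=e^{izH}Ae^{-izH}$.

We use three known facts about finite-range chains.

**(A)** For local $A$ and complex $z$, $\|\alpha_z(A)\|\le C\|A\|$, where $C$ depends on $|z|$ and on the diameter of the support. Moreover, $\alpha_z(A)$ converges in norm in the infinite-volume limit [13].

**(B)** On the line and on the half-line there is exactly one Kubo–Martin–Schwinger (KMS) state at each $\beta$, and it is the limit of finite-volume Gibbs states [14]. On the line, its local expectation values are real analytic in $\beta$ and $\Omega$ [13].

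**(C)** In finite-volume Gibbs states, truncated correlations of unit-norm operators at distance $r$ are at most $Ce^{-c\sqrt r}$, uniformly in $N$ and for bounded $\beta$ (Theorem 1 of Ref. [15]).

Pure initial states need some care. Integration by parts gives
$$
F_a=f_a(0)\rho V_a-f_a(1)V_a\rho+\int_0^1\rho^{1-u}\big(f_a'V_a+\beta_af_a[H,V_a]\big)\rho^u\,du. \tag{2}
$$
This is continuous on all density matrices, and it defines Eq. (1) for singular $\rho$. If $\rho\psi=0$, then
$$
\langle\psi|\dot\rho|\psi\rangle=\sum_a\langle\psi|f_a(0)V_a^\dagger\rho V_a+f_a(1)V_a\rho V_a^\dagger|\psi\rangle\ge0 .
$$
The vector field thus lies in the tangent cone of the compact convex set of states. Nagumo's theorem gives a global solution from every initial state, and Brouwer's theorem gives a stationary state [16]. Our results hold for *every* solution, so we do not need uniqueness.

Let $p_k$ be the eigenvalues of $\rho$, and put
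$$
\ell_{km}=\log(p_k/p_m),\qquad w_{km}=\int_0^1p_k^{1-u}p_m^u\,du .
$$
In the eigenbasis of $\rho$ define
$$
I_a(\rho)=\sum_{p_kp_m>0}w_{km}\,\big|\ell_{km}(V_a)_{km}+\beta_a[H,V_a]_{km}\big|^2
$$
if $V_a$ commutes with the support projection of $\rho$, and $I_a=\infty$ otherwise. Let $I=\sum_aI_a$. Hölder's inequality gives $\|\rho^{1-u}B\rho^u\|_1\le\|\rho^{(1-u)/2}B\rho^{u/2}\|_2$, and hence
$$
\|F_a\|_1\le f_+\sqrt{I_a}. \tag{3}
$$
The heat flowing in through channel $a$ is $J_a=\operatorname{Re}\operatorname{Tr}(H[V_a^\dagger,F_a])$.

**Lemma 1.** *Along every solution, the von Neumann entropy $S$ satisfies*
$$
f_-\int_s^tI(\rho_r)\,dr\le S(\rho_t)-S(\rho_s)-\int_s^t\sum_a\beta_aJ_a\,dr. \tag{4}
$$

*Proof.* Let $S_\epsilon=-\operatorname{Tr}(\rho+\epsilon)\log(\rho+\epsilon)$ and $\ell^\epsilon_{km}=\log\frac{p_k+\epsilon}{p_m+\epsilon}$. Then
$$
\dot S_\epsilon-\sum_a\beta_aJ_a=\operatorname{Re}\sum_{a,k,m}\big(\ell^\epsilon_{km}(V_a)_{km}+\beta_a[H,V_a]_{km}\big)^*(F_a)_{km}.
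$$
If $p_kp_m>0$, then $(F_a)_{km}$ equals $\ell_{km}(V_a)_{km}+\beta_a[H,V_a]_{km}$ times a weight between $f_-w_{km}$ and $f_+w_{km}$. The term containing $\ell^\epsilon\ell$ is nonnegative. The other terms are bounded, since $w|\ell^\epsilon|\le w|\ell|\le1$.

If exactly one of $p_k,p_m$ vanishes, Eq. (2) shows that the summand is bounded below. It tends to $+\infty$ unless $(V_a)_{km}=0$, in which case it is zero. If both vanish, the summand is zero. The sum is therefore bounded below uniformly in $\epsilon$ and $\rho$, and its lower limit as $\epsilon\to0$ is at least $f_-I$. Fatou's lemma gives Eq. (4). ∎

## III. From entropy production to detailed balance

Fix a set of channels with a common $\beta$. For any operator $R$ define
$$
\partial_RA=AR-R\hat A,\qquad \hat A=e^{\beta H/2}Ae^{-\beta H/2}.
$$
This vanishes for all $A$ exactly when $R\propto e^{-\beta H/2}$. It obeys the product rule
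$$
\partial_R(AB)=A\,\partial_RB+(\partial_RA)\hat B. \tag{5}
$$
Call $A$ *generated* if it is built from the $V_a$ of these channels by finitely many linear combinations, products and commutators with $H$.

**Lemma 2.** *Let $T\ge1$, and suppose that a solution satisfies*
$$
\int_{|t-s|\le T^{3/2}}I(\rho_t)\,dt\le M^{-1}T^{-11/2}. \tag{6}
$$
*Then for every generated $A$ and every $\kappa<1$,*
$$
\frac1T\int_s^{s+T}\|\partial_{\sqrt{\rho_t}}A\|_2^2\,dt\le C_{A,\kappa}T^{-2\kappa}.
$$
*The constant depends on the formula that builds $A$, but not on $N$ or on the position of $A$.*

Small $I_a$ says that the modular frequency $\ell$ of $V_a$ is close to $-\beta$ times its dynamical frequency. We must exponentiate this relation, although $\ell$ is unbounded and changes with the state.

*Proof.* By (A) we may assume that $T$ is large. Set $s=0$, $\rho=\rho_0$, $R=\sqrt\rho$, $\tilde\rho_t=\alpha_t(\rho_t)$ and $A(t)=\alpha_t(A)$. Equations (3) and (6), with the Powers–Størmer inequality, give
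$$
\|\sqrt{\tilde\rho_t}-R\|_2\le\|\tilde\rho_t-\rho\|_1^{1/2}\le C/T\qquad(|t|\le T^{3/2}). \tag{7}
$$
Let $g(t)=(2T)^{-1/2}\operatorname{sech}(t/T)$, so that $\int g^2=1$ and $|g'|\le g/T$. Define
$$
\eta(A)^2=\int_{\mathbb R}g(t)^2\|\partial_RA(t)\|_2^2\,dt .
$$
By Eq. (7) and unitary covariance, it suffices to prove $\eta(A)\le C_{A,\kappa}T^{-\kappa}$.

*Step 1: dependence on the state.* For a function $\phi$ on $[-\infty,\infty]$, let $\phi_\rho[B]$ have entries $\phi(\ell_{km})(\sqrt{p_k}+\sqrt{p_m})B_{km}$. Suppose that $\Lambda\ge1$, that $\phi$ is supported in $|\ell|\le\Lambda+1$, and that $|\phi|,|\phi'|,|\phi''|\le C\Lambda$. We claim that
$$
\|\phi_\rho[B]-\phi_{\rho'}[B]\|_2\le Ce^{\Lambda}\|B\|\,\|\sqrt\rho-\sqrt{\rho'}\|_2. \tag{8}
$$
Write $\phi(\ell)(1+e^{-\ell/2})=\int b(v)e^{iv\ell}dv$. Cauchy–Schwarz and Plancherel give $\int(1+|v|)|b(v)|\,dv\le Ce^\Lambda$.

Consider the mixed version of $\phi_\rho[B]$, with the spectral decomposition of $\rho$ on the left and that of $\rho'$ on the right. It equals $\int b(v)\rho^{1/2+iv}B\rho'^{-iv}dv$, where powers vanish on kernels. The function $x^{1+2iv}$ has Lipschitz constant $|1+2iv|$ on $[0,\infty)$. Scalar Lipschitz bounds carry over to Hermitian matrices in Hilbert–Schmidt norm. Changing the left state therefore costs at most the right side of Eq. (8). The right state is changed in the same way, using $\phi(\ell)(1+e^{\ell/2})$.

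*Step 2: two inequalities.* Let $V=V_a$ and $V'=[H,V]$. Take a smooth cutoff $0\le\theta\le1$ that equals one for $|\ell|\le\Lambda$ and zero for $|\ell|\ge\Lambda+1$, with derivatives bounded independently of $\Lambda$. Since $(\sqrt{p_k}+\sqrt{p_m})^2\le4(1+|\ell_{km}|)w_{km}$, every state $\varrho$ satisfies
$$
\|(\ell\theta)_\varrho[V]+\beta\theta_\varrho[V']\|_2\le C\sqrt{\Lambda I_a(\varrho)},
$$
$$
\|(1-\theta)_\varrho[V]\|_2\le\frac\beta\Lambda\|(1-\theta)_\varrho[V']\|_2+C\sqrt{I_a(\varrho)}.
$$
The second line follows entrywise from $|\ell V|\le\beta|V'|+|\ell V+\beta V'|$.

Apply these to $\rho_t$ and conjugate with $e^{iHt}$. Then replace $\tilde\rho_t$ by $\rho$, using Eqs. (7) and (8) and the identity $(1-\theta)_\rho[B]=\{R,B\}-\theta_\rho[B]$. Both inequalities now hold for $V(t)$ and $V'(t)$ in the *fixed* state $\rho$, with error $Ce^\Lambda(\sqrt{I(\rho_t)}+1/T)$ for $|t|\le T^{3/2}$. For other $t$ they hold trivially with error $C\Lambda$. These times have $g^2$-measure at most $2e^{-2\sqrt T}$.

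Now work in $L^2(\mathbb R)$ with values in Hilbert–Schmidt operators. Put $\xi(t)=g(t)\{R,V(t)\}$ and $\nu=-i\,d/dt$. Let $\ell$ act entrywise in the eigenbasis of $\rho$, so that it commutes with $\nu$. We have $\nu\xi=g\{R,V'(t)\}+O(1/T)$ in $L^2$, and therefore
$$
\|\theta\,(\ell+\beta\nu)\xi\|_{L^2}\le \frac{Ce^\Lambda}T,\qquad
\|(1-\theta)\xi\|_{L^2}\le\frac\beta\Lambda\|(1-\theta)\nu\xi\|_{L^2}+\frac{Ce^\Lambda}T. \tag{9}
$$

*Step 3: exponentiation.* For $|y|\le T$ we have $|g(t+iy)|\le Cg(t)$. Together with (A), this gives $\|e^{y|\nu|}\xi\|_{L^2}\le C_y$ for each fixed $y>0$. Let $\chi$ be the projection onto $\beta|\nu|>\Lambda/2$. Then for any fixed $K$,
$$
\|\chi(1+|\nu|)e^{\beta|\nu|/2}\xi\|_{L^2}\le C_Ke^{-K\Lambda}. \tag{10}
$$
In the second inequality of Eq. (9), the frequencies $\beta|\nu|\le\Lambda/2$ contribute at most half of the left side and can be absorbed. The other frequencies are controlled by Eq. (10). Adding the first inequality gives
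$$
\big\|\min(1,|\ell+\beta\nu|)\,\xi\big\|_{L^2}\le C_K\big(e^{-K\Lambda}+e^\Lambda/T\big).
$$
Next use the scalar bound
$$
|\sqrt{p_m}-\sqrt{p_k}\,e^{\beta\nu/2}|\le(\sqrt{p_k}+\sqrt{p_m})\,e^{\beta|\nu|/2}\min(1,|\ell_{km}+\beta\nu|).
$$
The operator $e^{\beta\nu/2}$ shifts $t$ to $t-i\beta/2$, which turns $V(t)$ into $\widehat{V(t)}$. It changes $g$ by at most $Cg/T$. Splitting with $\chi$ once more, we obtain
$$
\eta(V)\le C_Ke^{\Lambda/4}\big(e^{-K\Lambda}+e^\Lambda/T\big).
$$
The choice $e^\Lambda=T^{1/K}$, with $K$ large, proves the claim for $A=V_a$.

*Step 4: generated operators.* The claim passes to linear combinations, and to products by Eq. (5) and (A). For a commutator, put $\zeta=g\,\partial_RA(\cdot)$. By (A), $\|\nu^k\zeta\|_{L^2}\le C_{A,k}$ for every $k$. Hölder's inequality then gives
$$
\eta([H,A])\le\|\nu\zeta\|_{L^2}+\eta(A)/T\le C_{A,k}\,\eta(A)^{1-1/k}+\eta(A)/T .
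$$
Since $k$ is arbitrary, every exponent $\kappa<1$ is retained. ∎

## IV. Many-body thermalization

In this section we take the bulk bath. Let $\Pi_n$ project onto configurations with $n$ up spins, and let $G_n=\Pi_ne^{-\beta H}/Z_n$ be the Gibbs state of that sector. The weights $\pi_n=\operatorname{Tr}\Pi_n\rho_t$ are conserved, so the candidate limit is $\rho_\infty=\sum_n\pi_nG_n$. We write $D$ for the relative entropy.

**Theorem 1.** *For all $\Delta$, $\Omega$ and $\beta$ there is a constant $C$ such that, for every $N$, every initial state and every solution,*
$$
\tfrac12\|\rho_t-\rho_\infty\|_1^2\le D(\rho_t\|\rho_\infty)\le C\,(N^{30}/t)^{1/4}.
$$

The exponent does not depend on temperature. The initial state may be pure and may have coherences between sectors.

### A. A Poincaré inequality at fixed magnetization

Let $\mathcal B$ be the collection of matrix units on bonds $\{j,j+1\}$ that conserve the number of up spins. There are six per bond. Put $\mathcal E(R)=\sum_{A\in\mathcal B}\|\partial_RA\|_2^2$.

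**Lemma 3.** *If $R=\Pi_nR\Pi_n$, then $\min_{z\in\mathbb C}\|R-z\sqrt{G_n}\|_2^2\le CN^5\mathcal E(R)$, uniformly in $n$.*

We exchange two copies of the chain a few sites at a time, keeping both magnetizations fixed. This adapts the canonical-path method of Jerrum and Sinclair [17]. The path comes from the mountain-climbing theorem [18].

*Proof. Step 1: permutations with few cuts.* Suppose $H'$ is obtained from $H$ by deleting at most three bonds. By (A) and Gronwall's inequality, $e^{sH}e^{-sH'}$ and its inverse are bounded by $C$ for $|s|\le\beta/2$. Hence $\|\hat U\|\le C$ for any unitary with $UH'=H''U$, where $H'$ and $H''$ are both of this form. This applies to the cyclic shift of any interval.

For two copies of the chain, let $W_\Gamma$ exchange the copies on a set of sites $\Gamma$. Call $\Gamma$ an *arc* if it is an interval when the sites are placed on a circle. Then $W_\Gamma$ commutes with the two-copy Hamiltonian once at most two bonds are deleted in each copy. So $\|\hat W_\Gamma\|\le C$ for arcs.

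Now let $A$ be a conserving matrix unit on two sites $j<k$. We can write
$$
A=S_{k-1}\cdots S_{j+1}\,A'\,S_{j+1}\cdots S_{k-1},
$$
where $A'\in\mathcal B$ and $S_i$ exchanges sites $i$ and $i+1$. Each $S_i$ is a sum of four elements of $\mathcal B$. Every right-hand segment of this product consists of at most two cyclic shifts and $A'$. Equation (5) and Cauchy–Schwarz give
$$
\|\partial_RA\|_2^2\le CN\mathcal E(R). \tag{11}
$$
The same bound holds for conserving matrix units on one site.

*Step 2: paths.* Let $x,y\in\{0,1\}^N$ both have $n$ ones. We claim that there is a sequence of $O(N^2)$ distinct arcs, leading from the empty set to the whole chain, with two properties. Each step moves each endpoint by at most one site, and $x$ and $y$ have equally many ones on every arc.

Relabel the sites cyclically so that $d(k)=\sum_{j\le k}(x_j-y_j)\ge0$ for all $k$. The arcs will be $\{1,\dots,a\}\cup\{b+1,\dots,N\}$, with $a\le b$ and $d(a)=d(b)$. A site with $x_j=y_j$ can be crossed by one endpoint alone. We may therefore delete these sites and assume that $d$ has steps $\pm1$.

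Form the graph on such pairs $(a,b)$, joining two pairs when both coordinates differ by one. The vertex $(0,N)$ has degree one. Every other vertex with $a<b$ has even degree. To see this, let $u_a$ count the neighbours of $a$ at which $d$ is higher. For interior $a$ and $b$ the degree is $u_au_b+(2-u_a)(2-u_b)$. If exactly one of them is an endpoint, the degree is two.

The component of $(0,N)$ must contain a second vertex of odd degree, and that vertex has $a=b$. Restoring the deleted sites and erasing loops proves the claim. Note that only $O(N^2)$ pairs of consecutive arcs are possible over all $x,y$.

*Step 3: telescoping.* Put
$$
E=e^{-\beta H/2}/\sqrt{Z_n},\qquad \mathbf X=RE^{-1}\otimes\Pi_n,\qquad \mathbf E=E\otimes E,
$$
and let $W$ be the full exchange. Then
$$
(\mathbf X-W\mathbf XW)\mathbf E=R\otimes\sqrt{G_n}-\sqrt{G_n}\otimes R .
$$
The squared Hilbert–Schmidt norm of this operator is twice the minimum in the lemma.

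Expand its row $\langle x,y|$ as a telescoping sum of the operators $W_\Gamma\mathbf XW_\Gamma$ along the path for $(x,y)$. Consecutive arcs $\Gamma,\Gamma'$ differ on a set $e$ of at most two sites, and $W_{\Gamma'}=W_eW_\Gamma$. Let $P_e$ project onto configurations in which the two copies have equally many up spins on $e$. Both arcs preserve the two magnetizations, so $P_eW_\Gamma|x,y\rangle=W_\Gamma|x,y\rangle$. Apply Cauchy–Schwarz along each path and sum over rows:
$$
\|(\mathbf X-W\mathbf XW)\mathbf E\|_2^2\le CN^2\sum_{(\Gamma,\Gamma')}\|P_e(\mathbf X-W_e\mathbf XW_e)W_\Gamma\mathbf E\|_2^2. \tag{12}
$$
Since $P_e$ commutes with $W_e$,
$$
P_e(\mathbf X-W_e\mathbf XW_e)W_\Gamma=W_e\big([P_eW_e,\mathbf X]W_\Gamma-[P_e,\mathbf X]W_{\Gamma'}\big).
$$
We have $W_\Gamma\mathbf E=\mathbf E\hat W_\Gamma$, and $\hat W_\Gamma$ is bounded by Step 1. Each of $P_e$ and $P_eW_e$ is a sum of at most six products $A\otimes B$ of conserving matrix units on $e$. For such a product,
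$$
[A\otimes B,\mathbf X]\mathbf E=\partial_RA\otimes B\sqrt{G_n}.
$$
By Eq. (11), each of the $O(N^2)$ terms in Eq. (12) is at most $CN\mathcal E(R)$. ∎

### B. Proof of Theorem 1

The first inequality is Pinsker's. Let $\rho_\beta$ be the full Gibbs state. The entropies $D(\rho_t\|\rho_\beta)$ and $D(\rho_t\|\rho_\infty)$ differ by a nonnegative constant, and the former is at most $CN$. Lemma 1 shows that both are nonincreasing and that $\int_0^\infty I\,dt\le CN$.

Write $t=C_1N^2T^7$ with $C_1$ large. The theorem is trivial for $T<2$. Otherwise, one of the $\lfloor t/(2T^{3/2})\rfloor$ consecutive intervals of length $2T^{3/2}$ in $[0,t]$ satisfies Eq. (6) with $M=N$.

Every element of $\mathcal B$ is generated by a formula of bounded length. Indeed,
$$
[\sigma^z_{j+1},[H,\sigma_j^z]]=4\tau(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+), \tag{13}
$$
and we may multiply by the projections $(1\pm\sigma^z)/2$. Lemma 2 with $\kappa=9/10$ therefore gives a time $s\le t$ at which $R=\sqrt{\rho_s}$ obeys $\mathcal E(R)\le CNT^{-9/5}$.

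Put $R_n=\Pi_nR\Pi_n$. Orthogonality of the blocks gives $\sum_n\mathcal E(R_n)\le\mathcal E(R)$. The number operator $\mathcal N=\sum_j(1+\sigma_j^z)/2$ commutes with $H$, so
$$
\Big\|R-\sum_nR_n\Big\|_2^2\le\|[\mathcal N,R]\|_2^2=\|\partial_R\mathcal N\|_2^2\le CN\mathcal E(R).
$$
By Lemma 3, $R$ is within squared distance $CN^6T^{-9/5}$ of $\sum_nz_n\sqrt{G_n}$, where $z_n=\operatorname{Tr}R\sqrt{G_n}\ge0$. Also $|z_n-\sqrt{\pi_n}|\le\|\Pi_nR-z_n\sqrt{G_n}\|_2$. Hence
$$
\|R-\sqrt{\rho_\infty}\|_2^2\le CN^6T^{-9/5}.
$$

To pass to the relative entropy, let $\rho'=(1-T^{-2})\rho_\infty+T^{-2}\rho_\beta$. This is another mixture of the $G_n$, so $D(\rho_s\|\rho_\infty)\le D(\rho_s\|\rho')$. It satisfies $\rho'\ge T^{-2}e^{-CN}$ and $\|\sqrt{\rho'}-\sqrt{\rho_\infty}\|_2^2\le2T^{-2}$. Apply the scalar inequality
$$
x\log x-x+1\le C(1+\log_+x)(\sqrt x-1)^2
$$
to the ratios of the eigenvalues of $\rho_s$ and $\rho'$, weighted by the squared overlaps of the eigenvectors. This yields
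$$
D(\rho_s\|\rho')\le C(N+\log T)\|R-\sqrt{\rho'}\|_2^2\le CN^7T^{-7/4}.
$$
Monotonicity in time and $T^7=t/(C_1N^2)$ complete the proof. ∎

### C. Asymptotic rates

Take $f_j=\gamma$ constant and an initial state in one sector $0<n<N$, as in Ref. [3]. Write $G=G_n$ and $\mathcal KX=\int_0^1G^{1-u}XG^udu$. Define the Kubo–Mori product $\langle X,Y\rangle=\operatorname{Tr}X^\dagger\mathcal KY$, with norm $\|\cdot\|_{\mathcal K}$. Linearizing Eq. (1) with $\rho=G+\mathcal KX$ and $\langle1,X\rangle=0$ gives
$$
\dot X=-i[H,X]-\mathcal DX,\qquad\langle X,\mathcal DY\rangle=\gamma\sum_j\langle[\sigma_j^z,X],[\sigma_j^z,Y]\rangle .
$$
Let $\Gamma_N$ be the smallest value of $-\operatorname{Re}\lambda$ among the eigenvalues $\lambda$ of this generator.

**Proposition 1.** *In every sector, $\Gamma_N\ge cN^{-8}$. For fixed $n$, $c_nN^{-2}\le\Gamma_N\le C_nN^{-2}$.*

The vector field is smooth near $G$. By Theorem 1 and linearized stability, every solution in the sector is thus eventually within $O(e^{-\Gamma t})$ of $G$, for each $\Gamma<\Gamma_N$.

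*Proof.* Take an eigenvector with $\|X\|_{\mathcal K}=1$ and $-\operatorname{Re}\lambda=\Gamma_N$. The map $\mathrm{ad}_H=[H,\cdot\,]$ is self-adjoint, so $\langle X,\mathcal DX\rangle=\Gamma_N$. By (A), multiplication by a local conserving operator is bounded in $\|\cdot\|_{\mathcal K}$. Hence $\mathcal D$, $\mathrm{ad}_H$ and $\lambda$ are $O(N)$, and $\|\mathcal DX\|_{\mathcal K}^2\le CN\Gamma_N$.

Insert $[H,X]=i(\lambda X+\mathcal DX)$ into
$$
[[H,\sigma_j^z],X]=[H,[\sigma_j^z,X]]-[\sigma_j^z,[H,X]] .
$$
With Eq. (13), this gives $\sum_{A\in\mathcal B}\|[A,X]\|_{\mathcal K}^2\le CN^2\Gamma_N$, and the same bound for $X^\dagger$. Since $|\ell|\le CN$ in the state $G$, we have $\|B\sqrt G\|_2^2\le CN\|B\|_{\mathcal K}^2$ for all $B$. Apply Lemma 3 to $X\sqrt G$ and $X^\dagger\sqrt G$. The logarithmic mean is at most the arithmetic mean, so
$$
1\le\tfrac12\big(\|X\sqrt G\|_2^2+\|X^\dagger\sqrt G\|_2^2\big)\le CN^8\Gamma_N .
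$$

Now fix $n$ and let constants depend on it. In this sector $H$ has bounded spectral width. So $\|\cdot\|_{\mathcal K}$ is equivalent to the normalized Hilbert–Schmidt norm, and $\mathrm{ad}_H$ is bounded. Split $X=X_{\rm d}+X_{\rm o}$ into its diagonal and off-diagonal parts in the spin basis. Two distinct configurations differ on between $2$ and $2n$ sites. Thus $\langle X,\mathcal DX\rangle$ is comparable to $\|X_{\rm o}\|_{\mathcal K}^2$, and $\mathcal D$ and $\lambda$ are bounded.

The off-diagonal part of the eigenvalue equation now gives $\|[H,X_{\rm d}]\|_{\mathcal K}^2\le C\Gamma_N$. The left side is comparable to the Dirichlet form of the symmetric exclusion process on a segment, whose gap is $2(1-\cos(\pi/N))$ [19]. Therefore $X$ is within $CN\sqrt{\Gamma_N}$ of a multiple of the identity. That distance equals one, which proves the lower bound.

For the upper bound, note that $H$ and $G$ are real symmetric. The map $\mathcal D$ preserves the mutually orthogonal spaces of symmetric and antisymmetric matrices, while $\mathrm{ad}_H$ exchanges them. Antisymmetric matrices are off-diagonal, so $\mathcal D\ge c_0>0$ on them. Eliminating the antisymmetric part shows that $-\mu$, with $0\le\mu\le c_0/2$, is an eigenvalue of the generator if $\mu$ is an eigenvalue of
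$$
\mathcal D+\mathrm{ad}_H(\mathcal D-\mu)^{-1}\mathrm{ad}_H
$$
on symmetric matrices of mean zero.

The lowest eigenvalue $m(\mu)$ of this operator is continuous and nonnegative. Test it with the centred sum $X$ of the magnon positions. This has $\mathcal DX=0$, $\|[H,X]\|_{\mathcal K}\le C$ and $\|X\|_{\mathcal K}\ge cN$, so $m(\mu)\le CN^{-2}$. For large $N$, the intermediate value theorem gives a solution of $m(\mu)=\mu$ with $\mu\le CN^{-2}$. ∎

## V. Out-of-equilibrium heat transport

We now take the boundary baths. In a stationary state, let $J$ be the sum of $J_a$ over the left channels. The same amount of heat leaves on the right.

**Theorem 2.** *Fix any $\tau\neq0$, any $\Delta$ and any $0<\beta_L<\beta_R$. There is a closed discrete set of fields, not containing zero, such that for every $\Omega$ outside it,*
$$
0<c\le J\le C
$$
*for all $N\ge2$ and all stationary states of Eq. (1).*

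Energy densities are bounded, so Fourier's law in the form $J\propto\Delta E/N$ proposed in Ref. [3] would force $J\to0$. Theorem 2 excludes this. We prove it by showing that a vanishing current would put each end in equilibrium with its own bath. The two ends would then have different pressures, which stationarity forbids.

### A. The pressure

Write $h_j=\sum_b\lambda_b\sigma_j^b\sigma_{j+1}^b$, with $\lambda_x=\lambda_y=\tau/2$ and $\lambda_z=\Delta$. The exchange part of the energy current is
$$
q_j=i[h_{j-1},h_j]=2\sum_{a,b,c}\epsilon_{abc}\lambda_a\lambda_c\,\sigma_{j-1}^a\sigma_j^b\sigma_{j+1}^c .
$$
Define
$$
Y_j=4\sum_b\lambda_b\Big(\sum_{a\ne b}\lambda_a^2\Big)\sigma_j^b\sigma_{j+1}^b,\qquad O_j=8\lambda_x\lambda_y\lambda_z\sum_b\sigma_{j-1}^b\sigma_{j+1}^b .
$$
Pauli algebra gives $i[h_{j-1},q_j]=O_j-Y_j$ and $i[h_j,q_j]=Y_{j-1}-O_j$. Their sum is the Reshetikhin identity behind the known conservation of the energy current [8,20].

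Put $r_j=i[h_{j-1},q_{j+1}]$, with $r_1=r_{N-1}=0$. The Jacobi identity gives $i[h_{j+1},q_j]=-r_j$, and $q_j$ commutes with the field term. Therefore
$$
i[H,q_j]=\mathcal P_{j-1}-\mathcal P_j,\qquad \mathcal P_j=Y_j+r_j. \tag{14}
$$
Following Ref. [11], we call $\mathcal P_j$ the pressure. Summing over $j$, with $Q=\sum_{j=2}^{N-1}q_j$, we find
$$
i[H,Q]=Y_1-Y_{N-1}. \tag{15}
$$

Let $\omega_\beta$ and $\omega_\beta^+$ be the KMS states on the line and the half-line. By Eq. (14), $\langle\mathcal P_j\rangle$ does not depend on $j$ in a finite-volume Gibbs state. Taking limits at the end and in the middle of the chain gives
$$
\omega_\beta^+(Y_1)=\omega_\beta(\mathcal P_0)=:p(\beta,\Omega).
$$

**Lemma 4.** *The function $p(\beta,0)$ is strictly decreasing in $\beta$.*

*Proof.* Set $\Omega=0$, and denote truncated correlations by a semicolon. Let $a_j=\omega_\beta(q_j;q_0)$ and $b_j=\omega_\beta(h_j;\mathcal P_0)$. By (C), we may differentiate in finite volume and pass to the limit, which gives $-\partial_\beta p=\sum_jb_j$.

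We have $i[H,h_j]=q_j-q_{j+1}$. Stationarity of $\omega_\beta(h_j;q_0)$, together with Eq. (14) and translation invariance, gives $a_j-a_{j+1}+b_{j+1}-b_j=0$. Both sequences decay, so $a_j=b_j$. Hence
$$
-\partial_\beta p=\sum_ja_j=\lim_{k\to\infty}\frac1k\operatorname{Var}_{\omega_\beta}\Big(\sum_{j=1}^kq_j\Big)\ge0 .
$$
By (C), the sum is continuous down to $\beta=0$, where it equals $\tau^4/2+4\tau^2\Delta^2>0$. So $p(\cdot,0)$ is nonincreasing and nonconstant. It is analytic by (B), and is therefore strictly decreasing. ∎

The function $\Omega\mapsto p(\beta_L,\Omega)-p(\beta_R,\Omega)$ is real analytic and is nonzero at $\Omega=0$. Its zeros form the exceptional set of Theorem 2.

### B. Proof of Theorem 2

Equation (2) gives $\|F_a\|_1\le C$, and $\|[H,V_a^\dagger]\|\le C$. Hence $J\le C$. For a stationary state, Lemma 1 reads
$$
f_-I\le(\beta_R-\beta_L)J, \tag{16}
$$
so $J\ge0$. Suppose that $J\to0$ along a sequence of stationary states $\rho^{(k)}$ of chains of lengths $N_k$. Then $I\to0$.

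Every operator on a fixed number of sites at the left end is generated by $\sigma_1^\pm$. To see this, assume it for sites $1,\dots,j$. Subtracting terms supported on these sites from $[H,\sigma_j^z]$ leaves $[h_j,\sigma_j^z]$. Then
$$
\{\sigma_j^\pm,[h_j,\sigma_j^z]\}=\pm2\tau\sigma_{j+1}^\pm ,
$$
which adds the next site. Apply Lemma 2 to the constant solutions $\rho^{(k)}$, with $M=4$ and $T\to\infty$ slowly enough for Eq. (6) to hold. For each fixed operator $A$ at the left end,
$$
\big\|A\sqrt{\rho^{(k)}}-\sqrt{\rho^{(k)}}\,\alpha_{-i\beta_L/2}(A)\big\|_2\to0. \tag{17}
$$
The same holds at the right end with $\beta_R$.

If $N_k$ has a bounded subsequence, a limit state at some fixed $N$ is Gibbs at both $\beta_L$ and $\beta_R$. This is impossible because $H$ is not a multiple of the identity. Hence $N_k\to\infty$.

Pass to a subsequence along which the states, viewed from the left end, converge on local observables to a half-line state $\omega$. By Eqs. (1) and (3), $\|[H,\rho^{(k)}]\|_1\to0$, so $\omega$ is invariant under the half-line dynamics. Take the Hilbert–Schmidt inner product of $A^\dagger\sqrt{\rho^{(k)}}$ and $B\sqrt{\rho^{(k)}}$, and use Eq. (17) and (A). For local $A$ and $B$ this gives
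$$
\omega(AB)=\omega\big(\alpha_{-i\beta_L/2}(B)\,\alpha_{i\beta_L/2}(A)\big)=\omega\big(B\,\alpha_{i\beta_L}(A)\big).
$$
The second equality holds because the entire function $z\mapsto\omega(\alpha_z(B)\alpha_{z+i\beta_L}(A))$ is constant on the real axis.

The identity extends to all $B$ by continuity, and to time translates of $A$ by invariance. These span a dense invariant space of analytic elements, so $\omega$ satisfies the KMS condition. By (B), $\omega=\omega^+_{\beta_L}$. Applying the same argument to the reflected chain, we obtain
$$
\langle Y_1\rangle\to p(\beta_L,\Omega),\qquad\langle Y_{N_k-1}\rangle\to p(\beta_R,\Omega). \tag{18}
$$

Finally, combine $\operatorname{Tr}Q\dot\rho=0$ with Eq. (15). Although $Q$ is extensive, $\|[Q,V_a^\dagger]\|\le C$. Equations (3) and (16) then give
$$
|\langle Y_1\rangle-\langle Y_{N-1}\rangle|=\Big|\sum_a\operatorname{Tr}\big([Q,V_a^\dagger]F_a\big)\Big|\le C\sqrt{(\beta_R-\beta_L)J}. \tag{19}
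$$
Equations (18) and (19) force $p(\beta_L,\Omega)=p(\beta_R,\Omega)$. This contradicts the choice of $\Omega$. ∎

## VI. Conclusions and open perspectives

The thermalization observed in Ref. [3] for one magnon and up to forty spins holds for every length, every filling and every initial state. It takes polynomial time at every positive temperature. In the sector simulated there, the asymptotic rate scales as $N^{-2}$.

The transport picture has to be revised. At zero or generic field, heat transport between boundary baths is ballistic for every anisotropy, at an arbitrary temperature difference. The decrease of the current reported for $N\le5$ cannot continue to zero. The familiar change of regime with anisotropy [10] concerns spin transport.

Several questions remain open. The exponent in Theorem 1 is surely not optimal, and we expect the $N^{-2}$ rate to hold at every filling. The constant $c$ in Theorem 2 comes from a compactness argument, so we obtain neither its value nor a bound linear in $\beta_R-\beta_L$. At the exceptional fields the pressure argument is inconclusive, and we have no evidence that the current vanishes there. Uniqueness of the nonequilibrium stationary state is also unproved, although our bounds apply to all such states.
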